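\documentclass[11pt,leqno]{article}
\usepackage{times,amsmath,amssymb}
\def\O{{\cal O}}
\def\g{{\mathfrak g}}
\def\bb{{\mathfrak b}}
\def\tor{{\mathfrak t}}
\def\rk{{\rm rk}}
\def\Ad{{\rm Ad}}
\def\Fix{{\rm Fix}}
\def\s{\dot{s}}
\def\w{\dot{w}}
\def\m{\dot{m}}
\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\smallskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Conjugacy classes of arbitrary complexity\\ and the Bruhat decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simple algebraic group over an algebraically closed field of any
characteristic, and let $\O$ be a conjugacy class, twisted or not, of
complexity $c(\O)$. We prove that $\dim\O-c(\O)$ is the maximum of $\ell(w)$
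plus the maximum of $\rk(1-w)$, both taken over the Weyl group elements $w$
whose Bruhat cell meets $\O$. Outside the triality case every such $w$
satisfies $\rk(1-w^2)\le 2c(\O)$, and this bound is attained for every value of
the complexity. For $c(\O)=0$ one recovers Carnovale's theorems on spherical
classes. We also bound the dimension of each component of $\O\cap BwB$ from
both sides. The two bounds coincide when $\O$ is spherical.
\end{abstract}

\section*{Introduction}

Let $G$ be a simple algebraic group with Borel subgroup $B$ and Weyl group $W$.
The Bruhat decomposition cuts a conjugacy class $\O$ into the $B$-stable pieces
$\O\cap BwB$, and one may try to read the geometry of the $B$-action off the
set $W_\O$ of those $w$ for which the piece is not empty. This set has a
largest element $m$. The first invariant of the action is the complexity
$c(\O)$, the least codimension of a $B$-orbit in $\O$. The classes of
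complexity zero are the spherical ones.

For spherical classes this programme has been very successful. Cantarini,
Carnovale and Costantini \cite{ccc} showed that in characteristic zero they are
characterized by the equality
$$\dim\O=\ell(m)+\rk(1-m).$$
Carnovale \cite{car1} extended this to good odd characteristic and proved that
$W_\O$ then consists of involutions. She obtained the converse of the latter
statement in \cite{car2}. Costantini \cite{cos1,cos2} settled the remaining
characteristics by classifying the spherical classes. For twisted classes the
dimension formula is due to Lu \cite{lu} in characteristic zero. Good odd
characteristic and the characterization by involutions are treated in
\cite{car3}.

The picture is less complete for other classes. The set $W_\O$ is studied in
\cite{eg,clt}, and Chan, Lu and To \cite{clt} determined the elements $m$ that
can occur. The dimension of $\O\cap BwB$ is known when $w$ is elliptic of
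minimal length in its class \cite{lusztig} and when $\O$ is regular
\cite{hela}. Panyushev \cite{pan} studied the complexity and rank of nilpotent
orbits in characteristic zero by a reduction to Levi subgroups.

In this paper we remove the hypothesis of sphericity from both theorems of
\cite{car1}. The characteristic is arbitrary, and the classes may be twisted by
a graph automorphism $\theta$, in which case $W_\O\subset W\theta$. Ordinary
classes correspond to $\theta=1$. We put
$$d(\O)=\dim\O-\ell(m)-\rk(1-m).$$
Our first result says that the complexity controls how far an element of $W_\O$
can be from an involution.

\smallskip
\noindent{\bf Theorem 1} {\em Assume $\theta^2=1$. Let $\O$ be any conjugacy
class, let $w\in W_\O$ and let $Z$ be an irreducible component of
$\O\cap BwB$. Then
$$0\le 2\dim Z-\dim\O-\ell(w)-\rk(1-w)\le d(\O)-\rk(1-w^2).$$
Moreover $c(\O)\le d(\O)\le 2c(\O)$. In particular
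$$\rk(1-w^2)\le 2c(\O).$$}

The last inequality is optimal: it is attained for every value of $c(\O)$
(Example \ref{sharp}). For triality the term $\rk(1-w^2)$ has to be replaced by
$\rk(1-w^2)-2$.

The equality $d(\O)=c(\O)$ would be the obvious extension of the dimension
formula, but it fails already for the regular classes of $SL_3$. The correct
statement is obtained by maximizing the two summands separately.

\smallskip
\noindent{\bf Theorem 2} {\em For every $\theta$ and every conjugacy class
$\O$,
$$\dim\O=c(\O)+\max_{w\in W_\O}\ell(w)+\max_{w\in W_\O}\rk(1-w).$$
The first maximum is the dimension of a general orbit of the unipotent radical
of $B$, and the second is the rank of $\O$.}

\smallskip
The proof exhibits an element that attains the second maximum, and it describes
the identity component of a general stabilizer in $B$.

When $\O$ is spherical, Theorem 1 extends the dimension formula from the dense
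cell to all cells: every non-empty $\O\cap BwB$ has pure dimension
$\frac12(\dim\O+\ell(w)+\rk(1-w))$. For symmetric classes compare \cite{rs}. In
Section \ref{spherical} we also describe $W_\O$ for spherical classes when
$\theta^2=1$, and we remove the restrictions on the characteristic from the
characterizations in \cite{lu,car3}. For non-spherical classes we do not
determine $W_\O$, nor the exact dimension of every intersection.

Several ideas are borrowed. Raising a $B$-stable subvariety by minimal
parabolic subgroups goes back to \cite{rs,knop}. The lower bound in Theorem 1
combines the reduction method of Deligne and Lusztig \cite{dl}, applied to
$W_\O$ in \cite{eg}, with Lusztig's results on elliptic elements
\cite{lusztig,hl}. The duality argument in Section \ref{dense} is related to
Lu's use of the Killing form in \cite{lu}. We apply it to the Bruhat cell
instead of a dense orbit, and we work in the coadjoint representation. This is
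why neither sphericity nor separability is needed.

\section{Preliminaries}\label{prelim}

Let $G$ be a simple algebraic group of rank $n$ over an algebraically closed
field $k$. A central isogeny affects neither $W_\O$ nor the dimensions of
orbits, so we take $G$ simply connected. We fix a maximal torus $T$ and a Borel
subgroup $B=TU$, with roots $\Phi$, positive roots $\Phi^+$ and simple roots
$\Delta$, numbered as in \cite{bourbaki}. The fundamental weights and coweights
are $\omega_\alpha$ and $\omega_\alpha^\vee$. The Lie algebras of $G$, $B$, $T$
are $\g$, $\bb$, $\tor$. We fix a Chevalley basis with root vectors $e_\gamma$,
and root subgroups $X_\gamma=\{x_\gamma(t)~|~t\in k\}$ parametrized
accordingly.

For $J\subset\Delta$ we write $\Phi(J)$, $W_J$ and $P_J=L_JP_J^u$ for the
corresponding subsystem, parabolic subgroup of $W$ and standard parabolic
subgroup of $G$. The longest element of $W_J$ is $w_J$, and $w_0=w_\Delta$. For
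$u\in U$ and $\alpha\in\Delta$ the scalar $u_\alpha$ is defined by
$u\in x_\alpha(u_\alpha)P_\alpha^u$. It is additive in $u$, and we say that
$\alpha$ {\em occurs in} $u$ if $u_\alpha\ne0$. The representative $\s_\alpha$
of $s_\alpha$ is taken in $\langle X_\alpha,X_{-\alpha}\rangle$.

Let $\theta$ be a graph automorphism of $G$ attached to these data, possibly
trivial. A {\em conjugacy class} is an orbit of $G$, acting by $g.x=gxg^{-1}$,
in the coset $G\theta$ of $G\rtimes\langle\theta\rangle$. Up to a translation
this covers the classes twisted by any automorphism of the algebraic group $G$.
Stabilizers are indicated by subscripts.

We regard $W\theta$ as a set of isometries of the Euclidean space spanned by
$\Phi$. For $w\in W\theta$, the length $\ell(w)$ is the number of positive
roots made negative by $w$, and $\Fix(w)$ is the fixed space of $w$. We write
$\w\in N(T)\theta$ for a representative and $T^w$ for its centralizer in $T$,
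so $\dim T^w=n-\rk(1-w)$. The coset $G\theta$ is the disjoint union of the
cells $BwB$, $w\in W\theta$, which obey the usual multiplication rules.
Multiplying $w$ by a reflection changes $\rk(1-w)$ and $\rk(1+w)$ by at most
one, and
\begin{equation}\label{square}
\rk(1-w^2)=\rk(1-w)+\rk(1+w)-n.
\end{equation}

From now on $\O$ is a conjugacy class. If $Z\subset\O$ is closed, irreducible
and $B$-stable, $\phi(Z)$ denotes the element $w$ for which $Z\cap BwB$ is
dense in $Z$. We put $m=\phi(\O)$ and $\O^\circ=\O\cap BmB$. Then $\O^\circ$ is
open in $\O$, and $w\le m$ in the Bruhat order for all $w\in W_\O$.

Let $\tau(x)=\dim B_x-\dim U_x$. This is the dimension of a maximal torus of
$B_x$. It is constant on a dense open subset of any $Z$ as above, and we call
its value there $\tau(Z)$. The {\em complexity} and the {\em rank} of $\O$ are
$$c(\O)=\dim\O-\max_{x\in\O}\dim B.x,\qquad
r(\O)=\max_{x\in\O}\dim B.x-\max_{x\in\O}\dim U.x=n-\tau(\O).$$
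By \cite[Lemma 2.1]{knop}, $r(\O)$ is also the rank of the lattice of
$B$-weights in $k(\O)$.

If $x\in BwB$, comparison of the torus components of $bx$ and $xb$ shows that
the image of $B_x$ in $B/U=T$ lies in $T^w$ (cf.\ \cite[Theorem 5]{ccc}). Hence
\begin{equation}\label{tau}
\tau(x)\le n-\rk(1-w)\qquad\mbox{for }x\in BwB.
\end{equation}

We shall quote four results, all valid in every characteristic. They are not
needed for Theorem 2. In their statements $J\subset\Delta$ is $\theta$-stable,
$L=L_J$ and $B_L=B\cap L$.

\begin{enumerate}
\item[(R1)] Any $w\in W\theta$ can be brought to an element of minimal length
in its $W$-conjugacy class by steps $w\mapsto sws$, with $s$ a simple
reflection, that do not increase the length. If $w$ has minimal length and $J$
is the least $\theta$-stable subset with $w\in W_J\theta$, then $w$ is elliptic
in $W_J\theta$, that is, it fixes no non-zero vector in the span of $J$. See
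\cite[\S\S3.1, 3.2]{gp}, \cite[\S7]{he} and \cite[Theorem 3.1]{hn}.

\item[(R2)] If $w\in W_J\theta$ is elliptic and of minimal length in its
$W_J$-conjugacy class, then $U\cap L$ acts freely by conjugation on $B_LwB_L$.
This is \cite[Theorem 3.6]{hl}. That theorem is stated for one representative
$\w$, but by ellipticity any other is $T$-conjugate to it up to a factor from
the centre of $L$.

\item[(R3)] For $x\in L\theta$, the variety of Borel subgroups of $L$
normalized by $x$ is non-empty \cite[Theorem 7.2]{st} and has pure dimension
$\frac12(\dim L_x-\dim T^\theta)$ \cite[Chapter II, \S\S1 and 10]{spa}.
Equivalently, each $L$-class $C\subset L\theta$ meets $B_L\theta$ in a
non-empty variety of pure dimension $\frac12(\dim C+\rk(1-\theta))$.

\item[(R4)] A conjugacy class of $GL_N$ meets a closed reductive subgroup,
connected or not, in finitely many classes of that subgroup \cite{gur}. In a
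faithful representation the characteristic polynomial is constant on
$\overline\O$. So $\overline\O\cap L\theta$ is a finite union of $L$-classes.
\end{enumerate}

\section{$B$-stable subvarieties and Bruhat cells}\label{cells}

We begin with the upper bound in Theorem 1. Let $Z\subsetneq\O$ be closed,
irreducible and $B$-stable. The groups $P_\alpha$ generate $G$, so
$P_\alpha.Z\ne Z$ for some $\alpha\in\Delta$. We then say that $\alpha$
{\em raises} $Z$. The next lemma is essentially contained in \cite[\S2]{knop}.

\begin{lemma}\label{raise}
Suppose that $\alpha$ raises $Z$, and put $s=s_\alpha$, $w=\phi(Z)$ and
$Z'=P_\alpha.Z$. Then $Z'$ is closed and irreducible, $\dim Z'=\dim Z+1$,
$\phi(Z')\in\{w,sw,ws,sws\}$ and $\tau(Z')\le\tau(Z)$.
\end{lemma}
\pf Write $P=P_\alpha$. The set $Z'$ is the image of the proper map
$P\times_BZ\to\O$, and $P\w P$ is the union of the cells indexed by
$w,sw,ws,sws$. This gives all assertions but the last.

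Let $x$ be a general point of $Z$, so that $P.x\not\subset Z$. The set
$\{pB~|~p^{-1}.x\in Z\}$ is a proper closed subset of $P/B\cong{\mathbb P}^1$,
hence finite. It is $P_x$-stable and contains the base point, so
$P_x^\circ\subset B_x$. For $x'\in P.x$, every torus of $B_{x'}$ is therefore
conjugate to a torus of $B_x$, and $\tau(x')\le\tau(x)$. The points $x'$
obtained in this way are dense in $Z'$.\qed

\begin{proposition}\label{upper}
Let $Z\subset\O$ be closed, irreducible and $B$-stable, and let $w=\phi(Z)$.
Then $\rk(1-w)\le r(\O)$ and
$$2\dim Z-\ell(w)+\rk(1+w)\le 2\dim\O-\ell(m)+\rk(1+m).$$
\end{proposition}
\pf Finitely many raisings lead from $Z$ to $\O$. So $\tau(\O)\le\tau(Z)$, and
the first inequality follows from (\ref{tau}).

For the second it is enough to see that $\ell(w)-\rk(1+w)$ grows by at most $2$
at each raising. If $w$ is replaced by $w$ or $sws$, the length grows by at
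most $2$ and the rank does not change. If it is replaced by $sw$ or $ws$, each
of the two terms changes by at most $1$.\qed

For the lower bound we move in the opposite direction, as in
\cite[Theorem 1.6]{dl}.

\begin{lemma}\label{reduction}
Let $w\in W\theta$, $\alpha\in\Delta$ and $s=s_\alpha$.
\begin{enumerate}
\item[(a)] If $\ell(sws)=\ell(w)$, there is a dimension-preserving bijection
between the irreducible components of $\O\cap BwB$ and those of
$\O\cap BswsB$.
\item[(b)] If $\ell(sws)=\ell(w)-2$, each element of $BwB$ is
$P_\alpha$-conjugate to an element of $BswB\cup BswsB$.
\item[(c)] If $w\alpha=-\alpha$, each element of $BwB$ is $P_\alpha$-conjugate
to an element of $BswB$.
\end{enumerate}
\end{lemma}
\pf (a) Assume $sws\ne w$. After exchanging $w$ and $sws$ if necessary, we have
$w=sy$ and $sws=ys$ with $\ell(w)=\ell(y)+1$. The multiplication maps
$BsB\times ByB\to BsyB$ and $ByB\times BsB\to BysB$ are locally trivial with
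fibre $B$. As $gh$ and $hg$ are $G$-conjugate for $g\in G$, the variety
$\{(g,h)\in BsB\times ByB~|~gh\in\O\}$ is a $B$-bundle over both intersections.

(b) Write the element as $gh$ with $g\in BsB$ and $h\in BswB$. Its conjugate
$hg$ lies in $BswB\cdot BsB=BswB\cup BswsB$.

(c) The element $y=sw$ fixes $\alpha$, so $\dot y$ normalizes $L_\alpha$ and
$B\cap L_\alpha$, and $BwB\subset P_\alpha^u\dot yL_\alpha P_\alpha^u$. An
element of $\dot yL_\alpha$ has a fixed point on the projective line of Borel
subgroups of $L_\alpha$. It is therefore $L_\alpha$-conjugate to an element of
$\dot y(B\cap L_\alpha)$. Since $L_\alpha$ normalizes $P_\alpha^u$, the
assertion follows.\qed

The next lemma transfers the equidimensionality in (R3) from $B$ to a parabolic
subgroup.

\begin{lemma}\label{coiso}
Let $J\subset\Delta$ be $\theta$-stable and let $q\colon P_J\theta\to L_J\theta$
be the projection. Let $Y$ be an irreducible component of $\O\cap P_J\theta$
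and put $\nu=\dim Y-\dim q(Y)$. Then $\dim Y+\nu\ge\dim\O$.
\end{lemma}
\pf Put $L=L_J$ and $\rho=\rk(1-\theta)$. The component $Y$ is $P_J$-stable.
The map $q$ is the limit of conjugation by a $\theta$-fixed cocharacter of the
centre of $L$, so $q(Y)\subset\overline\O$. By (R4), $q(Y)$ is a finite union
of $L$-classes, each of dimension at most $\dim Y-\nu$. Then (R3) gives
$$\dim(q(Y)\cap B_L\theta)\le\tfrac12(\dim Y-\nu+\rho).$$

Choose $y\in Y$ on no other component of $\O\cap P_J\theta$, and such that the
fibre of $q|_Y$ through $y$ has dimension $\nu$. Both conditions are preserved
by $L$, so by (R3) we may assume $q(y)\in B_L\theta$, that is, $y\in B\theta$.
Let $Y_0$ be a component of $\O\cap B\theta$ through $y$. Then $Y_0\subset Y$,
and (R3) applied to $G$ gives
$$\tfrac12(\dim\O+\rho)=\dim Y_0\le\nu+\dim q(Y_0)
\le\nu+\tfrac12(\dim Y-\nu+\rho).$$
This is the required inequality.\qed

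\begin{proposition}\label{lower}
Every irreducible component $Z$ of $\O\cap BwB$ satisfies
$$2\dim Z\ge\dim\O+\ell(w)+\rk(1-w).$$
\end{proposition}
\pf We use induction on $\ell(w)$. By (R1) and Lemma \ref{reduction}(a) we may
assume that either $\ell(sws)=\ell(w)-2$ for some simple reflection
$s=s_\alpha$, or $w$ has minimal length in its class. Fix a point $x\in Z$ that
lies on no other component of $\O\cap BwB$.

In the first case, Lemma \ref{reduction}(b) shows that a $P_\alpha$-conjugate
of $x$ lies on a component $Z'$ of $\O\cap Bw'B$, where $w'\in\{sw,sws\}$. The
set $P_\alpha.Z'$ is irreducible, contains $x$ and lies in $P_\alpha\w P_\alpha$,
in which $BwB$ is open. So $P_\alpha.Z'\cap BwB$ is dense in $P_\alpha.Z'$ and
is contained in $Z$. Since $\overline{Z'}$ does not meet $BwB$, we get
$\dim Z\ge\dim Z'+1$. We conclude by induction, because
$\ell(w)+\rk(1-w)\le\ell(w')+\rk(1-w')+2$.

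In the second case let $J$ be as in (R1). Let $L$ and $q$ be as in Lemma
\ref{coiso} and its proof, and put $N=|\Phi(J)\cap\Phi^+|$. Let $Y$ be a
component of $\O\cap P_J\theta$ through $x$, and put $\nu=\dim Y-\dim q(Y)$.
The cell $BwB=q^{-1}(B_LwB_L)$ has codimension $N-\ell(w)$ in the smooth
variety $P_J\theta$. A component of $Y\cap BwB$ through $x$ lies in $Z$, so
\begin{equation}\label{boundA}
\dim Z\ge\dim Y-N+\ell(w).
\end{equation}
Next let $F$ be a component through $x$ of the fibre $Y\cap q^{-1}(q(x))$. It
has dimension at least $\nu$. The set $B_L.F$ is irreducible, contains $x$ and
lies in $\O\cap BwB$, so it lies in $Z$. By (R2) and (\ref{tau}), the
stabilizer of $q(x)$ in $B_L$ has dimension at most $n-\rk(1-w)$. Hence
\begin{equation}\label{boundB}
\dim Z\ge\dim F+\dim B_L.q(x)\ge\nu+N+\rk(1-w).
\end{equation}
Now add (\ref{boundA}) and (\ref{boundB}) and apply Lemma \ref{coiso}.\qed

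Applying Proposition \ref{upper} to the closure of a component and using
(\ref{square}), we can combine the two bounds.

\begin{theorem}\label{window}
Let $w\in W_\O$ and let $Z$ be an irreducible component of $\O\cap BwB$. Then
$$0\le 2\dim Z-\dim\O-\ell(w)-\rk(1-w)\le d(\O)+\rk(1-m^2)-\rk(1-w^2).$$
\end{theorem}

\section{The dense cell}\label{dense}

In this section we compute the stabilizers in $B$ of the points of $\O^\circ$.
Put
$$\Pi=\{\alpha\in\Delta~|~m\alpha=\alpha\},\qquad\delta=-w_0\theta.$$
The map $\delta$ permutes $\Delta$. The shape of $m$ is known from
\cite{car1,clt,lu}, and we include the short argument.

\begin{lemma}\label{shape}
We have $\delta\Pi=\Pi$, $m=-\delta w_\Pi$ and $m^2=\theta^2$. The positive
roots that $m$ keeps positive are those in $\Phi(\Pi)$.
\end{lemma}
\pf Let $\alpha\in\Delta$ with $m\alpha>0$, and put $s=s_\alpha$. Take
$x\in\O\cap B\m$. Then $\s x\s^{-1}\in BmsB\cup BsmsB$. As $\ell(ms)>\ell(m)$
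and $\ell(sms)\ge\ell(m)$, the maximality of $m$ forces $sms=m$. So
$\alpha\in\Pi$.

Thus for $\beta\in\Delta\setminus\Pi$ the root $m\beta$ is negative, and it is
not in $\Phi(\Pi)$. Since $mw_\Pi\beta-m\beta$ lies in the span of $\Pi$, the
root $mw_\Pi\beta$ is negative too. So $mw_\Pi$ makes all simple roots
negative, and $mw_\Pi=w_0\theta=-\delta$. It follows that $\delta=-w_\Pi$ on
$\Pi$. Hence $\delta$ preserves $\Pi$ and commutes with $w_\Pi$, which gives
$m^2=\delta^2=\theta^2$. The last assertion is clear from $m=w_0\theta w_\Pi$.
\qed

We shall use two kinds of weight vectors in $\g^*$. For $\beta\in\Phi^+$, let
$\xi_\beta$ be the linear form that takes the value $1$ on $e_{-\beta}$ and
vanishes on $\tor$ and on the other root vectors. For a character $\chi$ of
$T$, let $\eta_\chi$ be the form that equals $d\chi$ on $\tor$ and vanishes on
all root vectors.

\begin{lemma}\label{coadjoint}
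Let $u\in U$.
\begin{enumerate}
\item[(a)] If $u$ fixes $\xi_\beta$, then $u$ centralizes $X_\beta$.
\item[(b)] If $u$ fixes $\eta_\chi$, then $u$ is a product of elements of
groups $X_\gamma$ for which $\langle\chi,\gamma^\vee\rangle$ is zero in $k$.
\end{enumerate}
\end{lemma}
\pf The stabilizer in $U$ of a weight vector is closed and normalized by $T$.
It is therefore generated by the root subgroups it contains
\cite[Proposition 14.4]{borel}. So it suffices to examine the subgroups
$X_\gamma$, $\gamma\in\Phi^+$, that fix the given form.

(a) Suppose that $\beta+\gamma\in\Phi$. Let $i\ge1$ be maximal such that
$\beta+i\gamma\in\Phi$. The root $\mu=-\beta-i\gamma$ is the lowest one in its
$\gamma$-string. By \cite[\S4.3]{carter} the coefficient of $e_{-\beta}$ in
$\Ad(x_\gamma(1))e_\mu$ is then $\pm1$, so $X_\gamma$ does not fix $\xi_\beta$.
Thus if $X_\gamma$ fixes $\xi_\beta$, then $\beta+\gamma\notin\Phi$ and
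$X_\gamma$ commutes with $X_\beta$.

(b) We have
$\eta_\chi(\Ad(x_\gamma(t))e_{-\gamma})=t\langle\chi,\gamma^\vee\rangle$, while
$\eta_\chi(e_{-\gamma})=0$.\qed

Let $\Sigma=\O\cap\m B$. We write its elements as $x=\m u$, where $u\in U$ and
the representative $\m$ depends on $x$. A point of $\O^\circ$ is uniquely of
the form $v\m u$ with $v\in U\cap\m U^-\m^{-1}$, where $U^-$ is the unipotent
group opposite to $U$. It is $U$-conjugate to $\m uv\in\Sigma$. This defines a
surjective morphism $\O^\circ\to\Sigma$, so $\Sigma$ is irreducible.

For $x=\m u\in\Sigma$ we identify the tangent space of $G\theta$ at $x$ with
$\g$ by right translation. The subspace $\bb+\Ad(x)\bb=\bb+\Ad(\m)\bb$ is
tangent to $BmB$ and has dimension $\dim B+\ell(m)$, so it is the whole tangent
space of the cell. The orbit map $g\mapsto g.x$ sends a neighbourhood of $1$
into $BmB$, and its differential is $1-\Ad(x)$. Hence
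\begin{equation}\label{tangent}
(1-\Ad(x))\g\subset\bb+\Ad(\m)\bb.
\end{equation}

\begin{proposition}\label{stab}
Every $x=\m u\in\Sigma$ is centralized by $X_{\pm\alpha}$ for all
$\alpha\in\Pi$. Moreover $B_x=T_x(U\cap L_\Pi)$, and $T_x$ is the centralizer
of $u$ in $T^m$. In particular, all $U$-orbits in $\O^\circ$ have dimension
$\ell(m)$.
\end{proposition}
\pf By Lemma \ref{shape}, the right-hand side of (\ref{tangent}) is spanned by
$\tor$ and all root vectors except the $e_{-\beta}$ with
$\beta\in\Phi(\Pi)\cap\Phi^+$. For such a $\beta$ the form $\xi_\beta$ vanishes
on $(1-\Ad(x))\g$, so it is fixed by $x$. Thus
$u\xi_\beta=\m^{-1}\xi_\beta$, and this is a multiple of $\xi_\beta$ because
$m\beta=\beta$. As $u$ is unipotent, both $u$ and $\m$ fix $\xi_\beta$.

By Lemma \ref{coadjoint}(a), $u$ centralizes $X_\beta$. The element $\m$ fixes
$e_{-\beta}$ and the non-zero vector $[e_\beta,e_{-\beta}]$, so it fixes
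$e_\beta$ as well. It therefore centralizes $X_{\pm\beta}$. We conclude that
$U\cap L_\Pi\subset B_x$ for every $x\in\Sigma$.

Let $\alpha\in\Pi$ and $s=s_\alpha$. Then $\s x\s^{-1}=\m\,\s u\s^{-1}$. If
$\alpha$ occurred in $u$, this element would lie in $\m BsB\subset BmsB$, which
is impossible since $ms>m$. Hence $\s x\s^{-1}\in\Sigma$. It is centralized by
$X_\alpha$, so $x$ is centralized by $X_{-\alpha}$.

Finally $B_x\subset B\cap xBx^{-1}=T(U\cap L_\Pi)$, whence
$B_x=T_x(U\cap L_\Pi)$. The description of $T_x$ follows from the uniqueness of
the decomposition $x=\m u$.\qed

\section{The rank of a conjugacy class}\label{rank}

Proposition \ref{stab} gives
\begin{equation}\label{dimO}
\dim\O=c(\O)+\ell(m)+r(\O),
\end{equation}
so it remains to compute $r(\O)$. Put
$$\Delta'=\{\alpha\in\Delta\setminus\Pi~|~\delta\alpha\ne\alpha,\
\delta^2\alpha=\alpha\},\qquad
\chi_\alpha=\omega_\alpha-\omega_{\delta\alpha}\quad(\alpha\in\Delta').$$
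The map $m$ is the identity on $\Pi$ and equals $-\delta$ on $\Pi^\perp$, and
$\delta$ has order $1$, $2$ or $3$. So $\Fix(m)$ has a basis consisting of
$\Pi$ and of one $\chi_\alpha$ for each $\delta$-orbit in $\Delta'$. Thus
\begin{equation}\label{fix}
n-\rk(1-m)=|\Pi|+\tfrac12|\Delta'|,
\end{equation}
and the image of $1-m$ is the space of $\delta$-fixed vectors in $\Pi^\perp$
when $\delta^2=1$.

If $\Delta'\ne\emptyset$, then $\delta$ has order $2$ and $\Phi$ has type
$A_n$, $D_n$ or $E_6$. We need two properties of these diagrams.

\begin{enumerate}
\item[(D1)] One can choose a root in each two-element $\delta$-orbit of
$\Delta$ so that the chosen roots are pairwise orthogonal. In type $A_n$, for
$i<\frac{n+1}2$ take $\alpha_i$ if $i$ is odd and $\delta\alpha_i$ if $i$ is
even. In type $D_n$ there is only one such orbit. In type $E_6$ take $\alpha_1$
and $\alpha_5$.
\item[(D2)] $|\langle\chi_\alpha,\gamma^\vee\rangle|\le1$ for all
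$\gamma\in\Phi$. Indeed, this number compares the coefficients of $\alpha$ and
$\delta\alpha$ in $\gamma$, and we may assume $\gamma>0$. Both coefficients are
$0$ or $1$, except for the pair $\alpha_3,\alpha_5$ in type $E_6$. There they
are at most $2$, and if one vanishes, then $\gamma$ lies in a subsystem of type
$A$ and the other is at most $1$.
\end{enumerate}

The rank will be governed by the set
$$I=\{\alpha\in\Delta'~|~\alpha\mbox{ occurs in }u\mbox{ for some }
\m u\in\Sigma\}.$$
Since $\Sigma$ is irreducible, all roots of $I$ occur in $u$ for a general
$\m u\in\Sigma$.

\begin{lemma}\label{setI}
\begin{enumerate}
\item[(a)] Every $\alpha\in I$ is orthogonal to $\Pi$, so that
$m\alpha=-\delta\alpha$.
\item[(b)] Let $K\subset I$ consist of pairwise orthogonal roots, with
$K\cap\delta K=\emptyset$. Then $w_Km\in W_\O$ and
$\rk(1-w_Km)=\rk(1-m)+|K|$.
\item[(c)] $\delta I=I$.
\end{enumerate}
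\end{lemma}
\pf (a) Let $\m u\in\Sigma$ with $u_\alpha\ne0$, and let $\beta\in\Pi$. By
Proposition \ref{stab} the image of $\beta^\vee$ centralizes $u$. So
$\langle\alpha,\beta^\vee\rangle=0$.

(b) We may assume $K\ne\emptyset$. Take $x=\m u\in\Sigma$ such that all roots
of $K$ occur in $u$. Write $u=\prod_{\alpha\in K}x_\alpha(u_\alpha)\cdot u'$
with $u'\in P_K^u$, and put $\w_K=\prod_{\alpha\in K}\s_\alpha$. The groups
$\langle X_{\pm\alpha}\rangle$, $\alpha\in K$, commute with each other, and
$x_\alpha(t)\s_\alpha\in X_{-\alpha}TX_\alpha$ for $t\ne0$. Therefore
$$\w_K^{-1}x\w_K\in\w_K^{-1}\m\Big(\prod_{\alpha\in K}X_{-\alpha}\Big)B.$$
For $\alpha\in K$ the root $w_Km(-\alpha)=w_K\delta\alpha$ is positive, because
$\delta\alpha$ is simple and not in $K$. So the right-hand side lies in
$Bw_KmB$.

No non-zero vector in the span of $K$ is fixed by $\delta$. So this span meets
the image of $1-m$ trivially. If $w_Kmv=v$, then $mv-v=w_Kv-v$ lies in both
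spaces and must vanish. Hence $\Fix(w_Km)=\Fix(m)\cap K^\perp$, which is the
orthogonal complement of the direct sum of the two spaces. The rank formula
follows.

(c) Let $\alpha\in I$ and $\beta=\delta\alpha$. Then $m\alpha=-\beta$ and
$m\beta=-\alpha$. By (b), $W_\O$ contains $s_\alpha m=ms_\beta$. So $\O$
contains an element $y=v\m\s_\beta$ with $v\in U$, for a suitable
representative $\m$. Since $ms_\beta(\beta)=\alpha\ne\beta$, conjugation by
$x_\beta(t)$ preserves the form of $y$ and adds $t$ to $v_\beta$. We may thus
assume that $v=v'x_\beta(t)$ with $v'\in P_\beta^u$ and $t\ne0$.

A computation in $SL_2$ gives $\s_\beta x_\beta(t)\in x_\beta(t')TX_{-\beta}$
with $t'\ne0$. Also $X_{-\beta}\m=\m X_\alpha$. Hence
$$\s_\beta y\s_\beta^{-1}\in P_\beta^u\,x_\beta(t')\,T\m X_\alpha.$$
This element is conjugate to an element of $T\m X_\alpha P_\beta^ux_\beta(t')$.
The latter lies in $\Sigma$, and $\beta$ occurs in its $U$-component. So
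$\beta\in I$.\qed

By (D1) and Lemma \ref{setI}(c) we can fix a set $K$ as in Lemma
\ref{setI}(b) with $I=K\cup\delta K$.

We now show that the roots in $\Delta'\setminus I$ contribute to the
stabilizer, while those in $I$ contribute to the complexity. For
$\alpha\in\Delta'$, let $\lambda_\alpha$ be a cocharacter of $T$ that is a
positive multiple of $\omega_\alpha^\vee-\omega_{\delta\alpha}^\vee$. It is
fixed by $m$.

\begin{lemma}\label{functions}
\begin{enumerate}
\item[(a)] If $\alpha\in\Delta'\setminus I$, the image of $\lambda_\alpha$
centralizes every element of $\Sigma$.
\item[(b)] $|K|\le c(\O)$.
\end{enumerate}
\end{lemma}
\pf Let $\alpha\in\Delta'$ and $\chi=\chi_\alpha$, regarded as a character of
$B$. Fix a representative $\m_0$ of $m$. Define a regular function $f_\alpha$
on $BmB$ by $f_\alpha(v\m_0hu)=\chi(h)$ for $u,v\in U$ and $h\in T$. As
$m\chi=\chi$, we have
$$f_\alpha(bx)=\chi(b)f_\alpha(x)=f_\alpha(xb)\qquad(b\in B).$$
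In particular $f_\alpha$ is invariant under conjugation by $B$.

Let $x=\m u\in\Sigma$. By the last display, the logarithmic differential of
$f_\alpha$ at $x$ takes the value $\eta_\chi(z)$ both on $z$ and on $\Ad(x)z$,
for $z\in\bb$. The form $\eta_\chi$ is fixed by $\m$, so
$\eta_\chi(\Ad(x)z)=\eta_\chi(\Ad(u)z)$ for all $z\in\g$, and this equals
$\eta_\chi(z)$ if $z\in\bb$. Hence the logarithmic differential is the
restriction of $\eta_\chi$ to the tangent space $\bb+\Ad(x)\bb$.

For $z\in\g$, let $D_z$ be the derivation of $k[\O^\circ]$ induced by the
action of $G$ on $\O$. Its value at $x$ is the tangent vector $(1-\Ad(x))z$. So
\begin{equation}\label{derivative}
(D_zf_\alpha)(x)=f_\alpha(x)\big(\eta_\chi(z)-\eta_\chi(\Ad(u)z)\big).
\end{equation}
In particular, for $\beta\in\Delta$,
\begin{equation}\label{simple}
(D_{e_{-\beta}}f_\alpha)(x)=-f_\alpha(x)\,u_\beta\,
\langle\chi_\alpha,\beta^\vee\rangle.
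\end{equation}

(a) Assume $\alpha\notin I$. Then (\ref{simple}) vanishes for all $x\in\Sigma$
and all $\beta\in\Delta$. Indeed, either $\langle\chi_\alpha,\beta^\vee\rangle=0$,
or $\beta\in\{\alpha,\delta\alpha\}$ and $u_\beta=0$ by Lemma \ref{setI}(c).
Thus $D_zf_\alpha$ vanishes on $\Sigma$ for all $z\in\bb+ke_{-\beta}$. This
space is $B$-stable and $f_\alpha$ is $B$-invariant, so $D_zf_\alpha$ vanishes
on $B.\Sigma=\O^\circ$.

The elements $z$ with $D_zf_\alpha=0$ form a Lie subalgebra of $\g$. It
contains $\bb$ and all $e_{-\beta}$ with $\beta$ simple. Since $\Phi$ is simply
laced, these generate $\g$ in every characteristic. Now (\ref{derivative})
shows that $u$ fixes $\eta_\chi$ for every $\m u\in\Sigma$. By Lemma
\ref{coadjoint}(b) and (D2), $u$ is a product of elements of groups $X_\gamma$
with $\langle\chi,\gamma^\vee\rangle=0$ in ${\mathbb Z}$. For these roots
$\langle\gamma,\lambda_\alpha\rangle=0$. So $\lambda_\alpha$ centralizes $u$,
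and it centralizes $\m$ because it is fixed by $m$.

(b) Take $x=\m u\in\Sigma$ such that all roots of $K$ occur in $u$. By
(\ref{simple}), the matrix $((D_{e_{-\beta}}f_\alpha)(x))_{\alpha,\beta\in K}$
is diagonal and invertible. So the morphism
$(f_\alpha)_{\alpha\in K}\colon\O^\circ\to(k^*)^{K}$ has surjective
differential at $x$, and is dominant. It is constant on $B$-orbits, so the
general $B$-orbit has codimension at least $|K|$.\qed

\begin{theorem}\label{main}
For every conjugacy class $\O$ we have
$$r(\O)=\rk(1-m)+\tfrac12|I|=\max_{w\in W_\O}\rk(1-w),$$
and the maximum is attained at $w_Km$. Consequently
$$\dim\O=c(\O)+\max_{w\in W_\O}\ell(w)+\max_{w\in W_\O}\rk(1-w),$$
and $c(\O)\le d(\O)=c(\O)+\frac12|I|\le2c(\O)$.
\end{theorem}
\pf Let $x\in\Sigma$. By Proposition \ref{stab} and Lemma \ref{functions}(a),
$T_x$ contains the torus $S$ generated by the images of $\beta^\vee$ for
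$\beta\in\Pi$ and of $\lambda_\alpha$ for $\alpha\in\Delta'\setminus I$. By
(\ref{fix}),
$$\dim S=|\Pi|+\tfrac12|\Delta'\setminus I|=n-\rk(1-m)-|K|.$$
Together with Lemma \ref{setI}(b) this yields
$$r(\O)\le\rk(1-m)+|K|=\rk(1-w_Km)\le\max_{w\in W_\O}\rk(1-w).$$
Proposition \ref{upper}, applied to the closure of a $B$-orbit in
$\O\cap BwB$, gives $\rk(1-w)\le r(\O)$ for all $w\in W_\O$. So equality holds
throughout. The remaining assertions follow from (\ref{dimO}) and Lemma
\ref{functions}(b).\qed

This proves Theorem 2. It also shows that $B_x^\circ=S(U\cap L_\Pi)$ for a
general $x\in\Sigma$. Theorem 1, and its version for triality, follow from
Theorems \ref{window} and \ref{main} because $m^2=\theta^2$. We record the main
consequence.

\begin{corollary}\label{involution}
For every conjugacy class $\O$ and every $w\in W_\O$,
$$\rk(1-w^2)-\rk(1-\theta^2)\le d(\O)\le2c(\O).$$
If $w_0\theta=-1$, then $\dim\O=c(\O)+\ell(m)+\rk(1-m)$ and
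$\rk(1-w^2)\le c(\O)$.
\end{corollary}
\pf Only the last sentence needs a comment. If $w_0\theta=-1$, then $\delta=1$,
so $I=\emptyset$ and $\theta^2=1$.\qed

In general the factor $2$ cannot be lowered.

\begin{example}\label{sharp}{\rm
Let $j\ge2$, $G=SL_{2j}$ and $\theta=1$. Let $\O$ be the class of a diagonal
matrix with three distinct eigenvalues, of multiplicities $j$, $j-1$ and $1$.
Then $\dim\O=2j^2+2j-2$, and $m=w_0$ by \cite[Corollary 4.3]{clt}. So
$d(\O)=2j-2$ and $\Delta'=\Delta\setminus\{\alpha_j\}$.

We claim that $I=\Delta'$. Suppose that $\alpha_i\notin I$ for some $i<j$, and
let $V_i$ be the span of the first $i$ basis vectors. By Lemma
\ref{functions}(a), each $x\in\Sigma$ preserves the span of the first $i$ and
the last $i$ basis vectors. Hence, for every $x\in\O^\circ$, the space $V_i$
lies in an $x$-stable subspace of dimension $2i$. But for a general $x\in\O$
the projections of $V_i$ to the three eigenspaces have dimensions $i$, $i$ and
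$1$. This contradiction proves the claim.

By Theorem \ref{main} we get $c(\O)=j-1$, and $W_\O$ contains an element $w$
with $\rk(1-w)=2j-1$. This element is a $2j$-cycle, so
$\rk(1-w^2)=2j-2=2c(\O)$.}
\end{example}

\section{Spherical conjugacy classes}\label{spherical}

We finally specialize to complexity zero. The equivalence of (1), (2) and (4)
below is known when $\theta=1$ \cite{ccc,car1,car2,cos2}, and for twisted
classes in zero or good odd characteristic \cite{lu,car3}.

\begin{theorem}\label{equivalences}
For a conjugacy class $\O$, in any characteristic, the following conditions are
equivalent:
\begin{enumerate}
\item[(1)] $\O$ is spherical;
\item[(2)] $\dim\O=\ell(m)+\rk(1-m)$;
\item[(3)] for every $w\in W_\O$ the variety $\O\cap BwB$ has pure dimension
$\frac12(\dim\O+\ell(w)+\rk(1-w))$.
\end{enumerate}
If $\theta^2=1$ they are also equivalent to:
\begin{enumerate}
\item[(4)] $w^2=1$ for all $w\in W_\O$.
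\end{enumerate}
\end{theorem}
\pf Conditions (1) and (2) are equivalent because $c(\O)\le d(\O)\le2c(\O)$,
and (2) is the case $w=m$ of (3).

For every $w\in W\theta$ we have $\rk(1-w^2)\ge\rk(1-\theta^2)$. This is clear
if $\theta^2=1$. For triality $\rk(1-\theta^2)=2$, and $w^2\in W\theta^2$ is a
non-trivial isometry of determinant $1$. So Theorem \ref{window} shows that (2)
implies (3), and that it implies (4) when $\theta^2=1$.

Assume (4). We prove by induction on $\ell(w)$ that
$$2\dim(\O\cap BwB)\le\dim\O+\ell(w)+\rk(1-w)\qquad(w\in W_\O).$$
For $w=m$ this says $d(\O)\le0$, which gives (2). If $\ell(w)=0$ the inequality
follows from (R3). Otherwise choose $\alpha\in\Delta$ with $w\alpha<0$, and put
$s=s_\alpha$. As $w=w^{-1}$, either $w\alpha=-\alpha$ or
$\ell(sws)=\ell(w)-2$. Put $w'=sw$ in the first case and $w'=sws$ in the
second. In the second case $sw$ is not an involution, so $sw\notin W_\O$. In
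both cases Lemma \ref{reduction} gives
$\O\cap BwB\subset P_\alpha.(\O\cap Bw'B)$, and therefore
$\dim(\O\cap BwB)\le\dim(\O\cap Bw'B)+1$. Since
$\ell(w')+\rk(1-w')=\ell(w)+\rk(1-w)-2$, the induction is complete.\qed

Condition (3) gives the dimension of every non-empty intersection, and the
non-empty ones can be listed in terms of $m$. For $\theta=1$, see
\cite[Corollary 4.6]{clt} for type $A$, and \cite{cc} and \cite[\S5]{car4} for
closely related statements.

\begin{corollary}\label{list}
Let $\theta^2=1$ and let $\O$ be spherical. Then $W_\O$ is the set of
$W$-conjugates of the elements $s_{\beta_1}\cdots s_{\beta_j}m$, where $j\ge0$
and $\beta_1,\ldots,\beta_j$ are pairwise orthogonal roots with
$m\beta_i=-\beta_i$.
\end{corollary}
\pf Call this set $M$. It is the smallest subset of $W\theta$ that contains
$m$, is stable under $W$-conjugation, and contains $s_\beta w$ whenever it
contains $w$ and $\beta$ is a root with $w\beta=-\beta$.

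We check that $W_\O$ has these properties. Let $w\in W_\O$, so that $w^2=1$,
and let $s$ be a simple reflection with $sws\ne w$. Then
$\ell(sws)=\ell(w)\pm2$. If the length grows, then
$\s BwB\s^{-1}\subset BswsB$. If it drops, Lemma \ref{reduction}(b) applies,
and $sw\notin W_\O$ because it is not an involution. In both cases
$sws\in W_\O$, so $W_\O$ is stable under conjugation. If $w\beta=-\beta$, we
may then conjugate $\beta$ to a simple root and apply Lemma \ref{reduction}(c).
Thus $M\subset W_\O$.

Conversely, let $w\in W_\O$ and raise the closure of a $B$-orbit in
$\O\cap BwB$ until $\O$ is reached. By Lemma \ref{raise} we obtain involutions
$w=w_1\le w_2\le\cdots\le w_t=m$ with $w_{i+1}\in\{w_i,sw_is,sw_i,w_is\}$ for
some simple reflection $s=s_\alpha$ depending on $i$. In the first two cases
$w_i$ is conjugate to $w_{i+1}$. In the other two, $s$ commutes with $w_i$ and
$w_i<w_{i+1}$, so $w_{i+1}\alpha=-\alpha$ and $w_i=sw_{i+1}$. Descending
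induction on $i$ gives $w\in M$.\qed

\end{document}
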